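\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The Equation $x^2+y^3=z^{15}$ by Classical Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Siksek and Stoll showed, with the help of a computer, that
  $(\pm 3,-2,1)$ are the only solutions of $x^2+y^3=z^{15}$ in non-zero
  coprime integers. We give a proof that can be checked by hand. It uses
  quadratic reciprocity, descent in the manner of Fermat, and the known
  quadratic points on the Fermat quintic.
\end{abstract}

\maketitle

\section{Introduction}

Call an integer solution of the generalised Fermat equation $x^p+y^q=z^r$
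\emph{primitive} if $\gcd(x,y,z)=1$, and \emph{trivial} if $xyz=0$.
Darmon and Granville~\cite{DG} proved that each signature $(p,q,r)$ with
$1/p+1/q+1/r<1$ admits only finitely many primitive solutions. For the
signatures $(2,3,n)$, any method of listing them has to contend with the
Catalan identity $3^2+(-2)^3=1^n$. The lists are known for $6\le n\le 10$,
and for $n=11$ under the generalised Riemann hypothesis; see~\cite{FNS} for
this last result and for the history. The exponents $n=3p$ with
$p\equiv 1 \bmod 8$ prime are settled in~\cite{BCDY}, and \cite{FS} contains
partial results for $n=25$. Our subject is the following theorem of Siksek
and Stoll~\cite{SS}.

\begin{thm}\label{thm:main}
  If $(x,y,z)$ is a primitive integer solution of
  \begin{equation}\label{eqn:main}
    x^2+y^3=z^{15},
  \end{equation}
  then it is one of $(\pm1,-1,0)$, $(\pm1,0,1)$, $(0,1,1)$, $(0,-1,-1)$
  and $(\pm3,-2,1)$.
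\end{thm}

The proof in~\cite{SS} is the only earlier one that we know. It computes
Mordell--Weil ranks and applies Chabauty's method with the Mordell--Weil
sieve on four curves of genus~$2$ and one of genus~$4$. It also needs a
number of $2$-cover descents, including a partial descent over a quintic
field. These steps are carried out in {\tt MAGMA}.

The proof below needs none of these computations; its longest numerical
check is a table of five residue classes modulo~$11$. Beyond textbook number
theory, we quote Mordell's parametrisation (Theorem~\ref{thm:233}) and the
following two results.

\begin{thm}[Fermat; see {\cite[Chapter 4]{Mordell}}]\label{thm:fermat}
  Neither $X^4+Y^4=Z^2$ nor $X^4-Y^4=Z^2$ has a solution in non-zero
  integers.
\end{thm}

\begin{thm}[Gross and Rohrlich {\cite[Theorem 5.1]{GR}}]\label{thm:GR}
  Let $\omega$ be a primitive cube root of unity. The only points of degree
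  at most~$2$ over~$\Q$ on the curve $X^5+Y^5+Z^5=0$ with $XYZ\ne0$ are
  $(\omega:\omega^2:1)$ and $(\omega^2:\omega:1)$.
\end{thm}

Theorem~\ref{thm:GR}, which is recalled in this form in
\cite[Section 1]{Kraus}, is the one ingredient that is not elementary. It is
used once, in Section~\ref{sec:P1}, for a family that gives only trivial
solutions. The cases that lead to curves of genus~$4$ in~\cite{SS}, among
them the case of the Catalan solution, are treated by elementary means.

We take the opening moves from~\cite{SS}: we parametrise the squares that
are sums of two cubes, and factor the resulting quartics over
$\Z[\sqrt3]$. Instead of passing to hyperelliptic curves, we then merge the
three irreducible quartics into one equation, so that there are five
classes of units to consider in all. Quadratic reciprocity excludes three of
them. One argument of this kind already occurs in \cite[Section 7]{SS}, and
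we reuse it; reciprocity obstructions were applied earlier to
$x^3+y^3=z^n$ by Chen and Siksek~\cite{CS}. For the other two classes we use
a descent by $2$-isogenies, written in the classical language of quartic
forms. Its quartic equations have non-trivial solutions. The descent succeeds
because we know in addition that one of the variables is a square or twice
a square.

\section{Parametrisation and Reduction to Six Cases}\label{sec:param}

The following is due to Mordell \cite[page 235]{Mordell}; we use the version
in \cite[Theorem 14.3.1]{Cohen}.

\begin{thm}\label{thm:233}
  Suppose that $x^2=a^3+b^3$ with $x$, $a$, $b$ coprime integers. After
  exchanging $a$ and $b$ if necessary, one of the following holds for some
  coprime integers $s$, $t$.
  \begin{enumerate}[\upshape (P1)]
    \item $s$ is odd, $s\not\equiv t \bmod 3$, and
      \[ a=s(s^3+8t^3),\qquad b=-4t(s^3-t^3). \]
    \item $s\not\equiv t \bmod 2$, $s\not\equiv t \bmod 3$, and
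      \[ a=(s-t)^4-12s^2t^2,\qquad b=2(s^4+2s^3t+2st^3+t^4). \]
    \item $s\not\equiv t \bmod 2$, $3\nmid t$, $x=6st(3s^4+t^4)$, and
      \[ a=t^4+6s^2t^2-3s^4,\qquad b=-(t^4-6s^2t^2-3s^4). \]
  \end{enumerate}
\end{thm}

In a trivial primitive solution of~\eqref{eqn:main} the two non-zero entries
are $\pm1$, and this gives the trivial solutions listed in
Theorem~\ref{thm:main}. From now on $(x,y,z)$ is a non-trivial primitive
solution, and we apply Theorem~\ref{thm:233} with $\{a,b\}=\{-y,z^5\}$.
Family (P1) is postponed to Section~\ref{sec:P1}.

In (P2) we have $b\equiv2 \bmod 4$, so $z^5=a$. The integers $s'=s+t$ and
$t'=s-t$ are odd and coprime, $3\nmid t'$, and
$t'^4+6s'^2t'^2-3s'^4=4a$. We rename them $s$ and $t$. Then (P2) and (P3)
both take the form
\begin{equation}\label{eqn:ST}
  (T+3S)^2-12S^2=\pm e^2z^5,\qquad T=t^2,\quad S=\sigma s^2,
\end{equation}
where $s$, $t$ are non-zero and coprime, $3\nmid t$, and
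\begin{itemize}
  \item in (P2): $e=2$, $\sigma=1$, and $s$, $t$ are odd;
  \item in (P3): $e=1$, $\sigma=\pm1$, and $s\not\equiv t \bmod 2$.
\end{itemize}

Put
\[ \lambda=\frac{(T+3S)+2S\sqrt3}{e}\in\Z[\sqrt3]. \]
The two coefficients of $\lambda$ are coprime and of opposite parity, and
the first is prime to~$3$. So the norm $\pm z^5$ of $\lambda$ is prime
to~$6$, and $\lambda$ is coprime to its conjugate. The ring $\Z[\sqrt3]$ is
a principal ideal domain with fundamental unit $\eps=2+\sqrt3$. Hence
\begin{equation}\label{eqn:j}
  \lambda=\eps^j\alpha^5,\qquad \alpha\in\Z[\sqrt3],\quad -2\le j\le2 .
\end{equation}
Our six cases are (P1) and these five values of~$j$.

We shall compare coefficients by means of
\begin{gather*}
  (v+w\sqrt3)^5=vG+wH\sqrt3,\\
  G=v^4+30v^2w^2+45w^4,\qquad H=5v^4+30v^2w^2+9w^4 .
\end{gather*}
Suppose that $v$, $w$ are coprime and $3\nmid v$. Then $G$ and $H$ are
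positive, $\gcd(v,G)$ and $\gcd(w,H)$ divide~$5$, and
\begin{equation}\label{eqn:GH}
  (G,H)\equiv(1,2) \bmod 3,\qquad
  (G,H)\equiv
  \begin{cases}
    (1,5) \bmod 8 & \text{if $w$ is even,}\\
    (5,1) \bmod 8 & \text{if $v$ is even.}
  \end{cases}
\end{equation}
If $v$ and $w$ are both odd, then $G\equiv H\equiv12 \bmod 16$, so that
\begin{equation}\label{eqn:GHodd}
  G':=G/4\equiv7 \bmod 12,\qquad H':=H/4\equiv11 \bmod 12 .
\end{equation}
By~\eqref{eqn:j}, the coefficients of $\alpha$ are coprime and of opposite
parity, and the first is prime to~$3$. Those of $(1\pm\sqrt3)\alpha$ are
therefore coprime and odd, again with the first prime to~$3$. Thus
\eqref{eqn:GH} applies to $\alpha$, and \eqref{eqn:GHodd} applies to
$(1\pm\sqrt3)\alpha$. Since $(1\pm\sqrt3)^2=2\eps^{\pm1}$, we have
\begin{equation}\label{eqn:twist}
  \bigl((1\pm\sqrt3)\alpha\bigr)^5=4\eps^{\pm2-j}(1\pm\sqrt3)\lambda .
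\end{equation}

Finally, as $s$ and $t$ are coprime, a positive odd divisor $n$ of
$fs^2+gt^2$ that is prime to $fg$ has Jacobi symbol $\leg{-fg}{n}=1$. We use
this without further comment.

\section{Case (P1)}\label{sec:P1}

Put $\tau=-2t$ if $z^5=a$, and $\tau=t$ if $z^5=b$. Then, respectively,
\[ z^5=s(s-\tau)(s^2+s\tau+\tau^2)\quad\text{or}\quad
   z^5=-4\tau(s-\tau)(s^2+s\tau+\tau^2), \]
where $s$, $\tau$ are coprime and $s\not\equiv\tau \bmod 3$. Also
$s\tau\ne0$, because $yz\ne0$. The factor $s^2+s\tau+\tau^2$ is prime to
$6s\tau(s-\tau)$, so it is a fifth power, and its two factors in
$\Z[\omega]$ are coprime. Every unit of $\Z[\omega]$ is a fifth power, and so
\[ s-\omega\tau=\gamma^5,\qquad s-\omega^2\tau=\bar\gamma^5
   \qquad\text{for some }\gamma\in\Z[\omega]. \]

Suppose that $\tau$ is even. Then $s-\tau$ is prime to the other factors,
so $s-\tau=c^5$ with $c\in\Z$ non-zero. The identity
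$(s-\tau)+\omega(s-\omega\tau)+\omega^2(s-\omega^2\tau)=0$ becomes
\[ c^5+(\omega^2\gamma)^5+(\omega\bar\gamma)^5=0 . \]
Theorem~\ref{thm:GR} gives $|\gamma|=|c|$. Therefore
$s^2+s\tau+\tau^2=(s-\tau)^2$, contrary to $s\tau\ne0$.

Suppose that $\tau$ is odd. Then $z^5=b$, and $\tau$ and $4(s-\tau)$ are
fifth powers. The fifth powers in $\F_{31}$ form the set
$\Pi=\{0,\pm1,\pm5,\pm6\}$. Reducing by $\omega\mapsto5$, we find
\[ \tau,\quad 4(s-\tau),\quad s-5\tau,\quad s+6\tau\ \in\ \Pi . \]
If $31\mid\tau$, then $s$ and $4s$ are non-zero elements of $\Pi$, which is
impossible as $4\notin\Pi$. So we can divide by $\tau$. For $\rho=s/\tau$,
the conditions $\rho-5\in\Pi$ and $\rho+6\in\Pi$ leave only $\rho=0$ and
$\rho=-1$. But then $4(\rho-1)$ is $-4$ or $-8$, and neither lies in~$\Pi$.

\begin{prop}\label{prop:P1}
  No non-trivial primitive solution of~\eqref{eqn:main} belongs to
  family~{\upshape (P1)}.
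\end{prop}

\section{Cases $j=-1$ and $j=2$}

Let $j=-1$ and write $(1-\sqrt3)\alpha=v+w\sqrt3$. By~\eqref{eqn:twist} the
fifth power of this element is $4(5-3\sqrt3)\lambda$, which means that
\[ 5T-3S=evG',\qquad S-3T=ewH' . \]
The second equation gives $\leg{3\sigma}{H'}=1$. Since
$H'\equiv11 \bmod 12$, this forces $\sigma=1$. Now $25\nmid 5t^2-3s^2$,
whereas $5\mid v$ would imply $25\mid vG'$. So $5\nmid v$, and
$G'\equiv-v^4\equiv-1 \bmod 5$. As $G'\equiv7 \bmod 12$, we obtain
\[ \leg{15}{G'}=\leg{3}{G'}\leg{G'}{5}=-1 , \]
and $G'$ cannot divide $5t^2-3s^2$. This is a contradiction.

Let $j=2$ and write $(1+\sqrt3)\alpha=v+w\sqrt3$. Its fifth power is
$4(1+\sqrt3)\lambda$, so $T+9S=evG'$. Since $G'\equiv7 \bmod 12$, we must
have $\sigma=-1$, and hence $e=1$. We finish as in \cite[Section 7]{SS}.
Change notation so that $\alpha=v+w\sqrt3$. From
$\alpha^5=(7-4\sqrt3)\lambda$ we get
\[ 7t^2+3s^2=vG,\qquad -2(s^2+2t^2)=wH . \]
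The first equation shows that $v$ is odd. Thus $w$ is even and
$H\equiv5 \bmod 8$. Then $\leg{-2}{H}=-1$, which contradicts the second
equation.

\begin{prop}\label{prop:easy}
  In~\eqref{eqn:j} we have $j\ne-1$ and $j\ne2$.
\end{prop}

\section{Case $j=-2$}

Here we write $(1-\sqrt3)\alpha=v-w\sqrt3$. Its fifth power is
$4(1-\sqrt3)\lambda$, so
\[ T-3S=evG',\qquad T+S=ewH' . \]
As $H'\equiv3 \bmod 4$, we have $\sigma=-1$ and $e=1$. Therefore
\begin{equation}\label{eqn:st}
  4s^2=vG'-wH',\qquad 4t^2=vG'+3wH' .
\end{equation}
By~\eqref{eqn:GHodd} this implies $v\equiv w \bmod 4$. The integers
$k=(v-w)/4$ and $l=(v+3w)/4$ are prime to~$w$, and $3\nmid l$.
Substituting $v=4k+w$ in the first equation of~\eqref{eqn:st} and $v=4l-3w$
in the second, we find
\begin{align}
  s^2&=2w^5+kA,  & A&=64k^4+5w^2(v^2+2w^2), \label{eqn:A}\\
  t^2&=54w^5+lB, & B&=64l^4-240l^2w^2+360lw^3-225w^4. \label{eqn:B}
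\end{align}

We claim that $l>0$. The element $(1+\sqrt3)(v+w\sqrt3)$ has first
coefficient $4l$. Because the form $G$ is positive definite, the first
coefficient of its fifth power has the same sign. Since
$(1+\sqrt3)^5=76+44\sqrt3$, that coefficient is
$76vG+132wH=64(13t^2+6s^2)>0$, as claimed.

We now use quadratic reciprocity in the form $\leg{d}{n}=\leg{n}{|d|}$,
valid for $d\equiv1 \bmod 4$ and odd $n>0$. We have $A>0$,
$A\equiv7 \bmod 8$ and $A\equiv(8k^2)^2 \bmod w$. If $w\equiv3 \bmod 4$, then
\[ \leg{2w}{A}=\leg{-2}{A}\leg{A}{|w|}=-1, \]
contrary to~\eqref{eqn:A}. So $w\equiv1 \bmod 4$. Next,
$B\equiv7 \bmod 24$ and $B\equiv(8l^2)^2 \bmod w$. Thus $B$ is prime
to~$6w$, and \eqref{eqn:B} gives
\[ 1=\leg{6}{|B|}\leg{w}{|B|}=-\leg{|B|}{|w|} . \]
As $B$ is a square modulo~$w$, this requires $B<0$ and
$|w|\equiv3 \bmod 4$. Hence $w<0$. Both terms on the right-hand side of
$t^2=54w^5+lB$ are now negative, which is absurd.

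\begin{prop}\label{prop:m2}
  In~\eqref{eqn:j} we have $j\ne-2$.
\end{prop}

\section{A Descent for the Two Remaining Cases}

Let $D=3$ or $15$, and put $E=5D^2/9$, so that $E=5$ or $125$. Define
\[ F(v,w)=v^4+10Dv^2w^2+5D^2w^4 . \]
Call a pair of integers $(v,w)$ \emph{good} if $w$ is positive and even,
$\gcd(v,15w)=1$, and $F(v,w)$ is a square.

\begin{lem}\label{lem:descent}
  Let $(v,w)$ be a good pair.
  \begin{enumerate}[\upshape (a)]
    \item There are positive integers $p$, $q$ with $\gcd(p,15q)=1$ such that
      \[ w=pq,\qquad v^2=p^4-5Dp^2q^2+5D^2q^4 . \]
    \item If $4\mid w$, then there is a good pair $(r,u)$ such that
      \[ q=2ru,\qquad p^2=F(r,u),\qquad v=\pm(r^4-5D^2u^4). \]
    \item If $4\nmid w$, then there are coprime positive odd integers $r$,
      $u$ such that
      \[ q=ru,\qquad 4p^2=-9r^4+10Dr^2u^2-Eu^4,\qquad 4v=\pm(9r^4-Eu^4). \]
  \end{enumerate}
\end{lem}

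\begin{proof}
  Suppose that $M$, $N$ and $Z>0$ are integers with
  \[ MN=5D^2Z^4,\qquad M+N\equiv1 \bmod 3,\qquad \gcd(M+N,5Z)=1 . \]
  Then $M$ and $N$ are coprime. So $Z=fg$ with $f$, $g$ positive and
  coprime, and up to order
  \[ \text{(I)}\quad (M,N)=(f^4,\,5D^2g^4)\qquad\text{or}\qquad
     \text{(II)}\quad (M,N)=(-9f^4,\,-Eg^4), \]
  the signs being fixed by the congruence modulo~$3$. In type~(I) we have
  $\gcd(f,15g)=1$, and $M+N\equiv1$, $5$ or $6 \bmod 8$ according as $g$ is
  even, $f$ is even, or both are odd. In type~(II) we have $M+N\equiv7$, $3$
  or $2 \bmod 8$. We apply this three times.

  (a) Take $M,N=\frac12\bigl(v^2+5Dw^2\pm\sqrt{F(v,w)}\bigr)$ and $Z=w$. The
  sum $v^2+5Dw^2$ is $1 \bmod 8$ if $4\mid w$, and $5 \bmod 8$ otherwise. So
  we are in type~(I), and we put $(p,q)=(f,g)$. Note that $q$ is even
  precisely when $4\mid w$.

  (b) Here $p$ is odd, so $Z=q/2$ is even. Take
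  $M,N=\frac12(p^2-10DZ^2\pm v)$; the product is $5D^2Z^4$ by~(a). The sum
  is $1 \bmod 8$, so we are in type~(I) with $g$ even. Put $(r,u)=(f,g)$.
  The formulae are the values of $M+N$ and $M-N$.

  (c) Here $p$ is even and $Z=q$ is odd. Take $M,N=2p^2-5Dq^2\pm2v$; again
  the product is $5D^2Z^4$. The sum is $2 \bmod 8$, so we are in type~(II).
  Put $(r,u)=(f,g)$ and read off $M+N$ and $M-N$.
\end{proof}

\section{Case $j=1$}

Write $\alpha=v+w\sqrt3$. The equation $\alpha^5=(2-\sqrt3)\lambda$ says that
\[ 2t^2=evG,\qquad S-T=ewH . \]
Since $G$ is odd and $\gcd(v,G)\mid5$, it is a square or five times a
square. By~\eqref{eqn:GH} it is a square, $v$ is odd and $w$ is even.
Hence $e=2$, and $v=m^2$ for some integer~$m$. Moreover $5\nmid v$, for
otherwise $5$ would divide $G$ exactly once. As $s$ and $t$ are odd,
$wH=(s^2-t^2)/2$ is divisible by~$4$, and so $4\mid w$.

Assume that $w\ne0$. Then $(m^2,|w|)$ is a good pair for $D=3$.
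Lemma~\ref{lem:descent}(b) supplies a good pair $(r,u)$ with
\[ m^2=r^4-45u^4, \]
the sign being determined modulo~$3$. The positive integers $(r^2\pm m)/2$
have sum $r^2$ and product $5(3u^2/2)^2$, so they are coprime. Thus there
are coprime positive integers, which we now call $a$ and $b$, with
\[ r^2=a^2+5b^2,\qquad 2ab=3u^2 . \]
On the other hand, Lemma~\ref{lem:descent}(a) applied to $(r,u)$ gives
$u=pq$ and $r^2=p^4-15u^2+45q^4$, with $p$ prime to~$15$. Put $c=p^2$.
Equating the two expressions for $r^2$ and multiplying by $c^2$, we obtain
\[ c^2(a^2+5b^2)=c^4-10abc^2+20a^2b^2 . \]
This is a quadratic equation for $a$ with discriminant
$4c^2(c^4+100b^4)$. Consequently, if $c/b=c_0/b_0$ in lowest terms, with
$b_0,c_0>0$, then
\[ (c_0^2)^2+(10b_0^2)^2\ \text{ is a square.} \]
Every prime greater than $3$ divides both $b$ and $c$ to an even power, and
$c$ is prime to~$15$. So $5\nmid c_0$, and the odd part of $c_0$ is a square.

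If $c_0$ is even, then $c_0^2/2$ and $5b_0^2$ are the legs of a primitive
Pythagorean triangle. So $fg=(c_0/2)^2$ and $f^2-g^2=5b_0^2$ for some coprime
positive $f$, $g$ of opposite parity. Then $f$ and $g$ are squares, and we
get $5\equiv\pm1 \bmod 8$, which is false.

If $c_0$ is odd, then $c_0=n^2$, and $n^4$ and $10b_0^2$ are the legs of a
primitive Pythagorean triangle. So $f^2-g^2=n^4$ and $fg=5b_0^2$ for some
coprime positive $f$, $g$. Writing $\{f,g\}=\{f_1^2,5g_1^2\}$, we arrive at
\[ f_1^4\pm n^4=(5g_1^2)^2, \]
contrary to Theorem~\ref{thm:fermat}.

Therefore $w=0$, and $s^2=t^2$. Since $e=2$ we are in family (P2), and one
of its two original parameters is zero. The formulae of
Theorem~\ref{thm:233} give $z^5=1$ and $-y=2$.

\begin{prop}\label{prop:1}
  If $j=1$ in~\eqref{eqn:j}, then $(x,y,z)=(\pm3,-2,1)$.
\end{prop}

\section{Case $j=0$}

With $\alpha=v+w\sqrt3$ we now have
\begin{equation}\label{eqn:0}
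  T+3S=evG,\qquad 2\sigma s^2=ewH .
\end{equation}
Since $H$ is odd and $\gcd(w,H)\mid5$, it is a square or five times a
square. By~\eqref{eqn:GH} we have $H=5h^2$, with $v$ odd and $w$ even. If
$e=2$ then $s$ would be even, so $e=1$. It follows that $w=10\sigma m^2$,
where $m=s/(5h)$ is non-zero; $m$ is an integer because $10m^2$ is. Put
$k=2m^2$, so that $w=5\sigma k$. Then
\[ h^2=v^4+150v^2k^2+1125k^4, \]
and $(v,k)$ is a good pair for $D=15$.

We claim that there is no good pair $(v_0,k_0)$ such that $4\mid k_0$ and
the odd part of $k_0$ is a square. Otherwise take one with $k_0$ minimal.
Lemma~\ref{lem:descent}(b) gives $k_0=2pru$, with $p$, $r$, $u$ positive and
pairwise coprime, and $u$ even. Thus $p$ is an odd square, and the odd part
of $u$ is a square. Moreover
\[ 1\equiv p^2=F(r,u)\equiv1+6u^2 \bmod 16, \]
so $4\mid u$. The good pair $(r,u)$ contradicts the minimality of~$k_0$.

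It follows that $m$ is odd, so $s$ is odd and $t$ is even. By
Lemma~\ref{lem:descent}(c) we have $2m^2=pru$ with pairwise coprime positive
factors and $r$, $u$ odd. Hence $r$, $u$ and $2p$ are squares, and
\begin{equation}\label{eqn:last}
  (2p)^2=-9r^4+150r^2u^2-125u^4,\qquad 4v=\pm(9r^4-125u^4).
\end{equation}
As $G\equiv1 \bmod 12$, the first equation of~\eqref{eqn:0} gives
$v\equiv1 \bmod 3$ and $v\equiv3\sigma \bmod 4$. The former congruence shows
that the sign in~\eqref{eqn:last} is~$+$. Then $4v\equiv12 \bmod 16$, and
the latter congruence shows that $\sigma=1$. So $w=5pru$.

It remains to reduce modulo~$11$, where the non-zero squares are $1$, $3$,
$4$, $5$, $9$. We have $(2p)^2\equiv2r^4+7r^2u^2+7u^4$. Since $2$ and $7$
are not squares, $11\nmid ru$. In $\F_{11}$ put
\[ \rho=r/u,\qquad P=2p/u^2,\qquad V=4v/u^4,\qquad W=4w/u^4 . \]
Both $\rho$ and $P$ are squares. As $-1$ is not a square, $P$ is determined
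by $P^2$, and the possibilities are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|ccccc}
  \rho                  & 1 & 3  & 4 & 5          & 9\\ \hline
  P^2=2\rho^4+7\rho^2+7 & 5 & 1  & 4 & 2          & 1\\
  P                     & 4 & 1  & 9 & \text{none}& 1\\
  V=9\rho^4+7           & 5 & 10 & 1 &            & 8\\
  W=-P\rho              & 7 & 8  & 8 &            & 2\\ \hline
  V+5W                  & 7 & 6  & 8 &            & 7\\
  V-5W                  & 3 & 3  & 5 &            & 9
\end{array}
\]
In every case $v+5w$ is a non-square and $v-5w$ is a non-zero square. We
reduce $\lambda=\alpha^5$ by the two maps $\sqrt3\mapsto\pm5$ and apply
Euler's criterion:
\[ T+2S\equiv(v+5w)^5\equiv-1,\qquad T+4S\equiv(v-5w)^5\equiv1 \pmod{11}. \]
This gives $t^2=T\equiv8 \bmod 11$, which is impossible.

\begin{prop}\label{prop:0}
  In~\eqref{eqn:j} we have $j\ne0$.
\end{prop}

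By Propositions~\ref{prop:P1}, \ref{prop:easy}, \ref{prop:m2}
and~\ref{prop:0}, every non-trivial primitive solution of~\eqref{eqn:main}
satisfies~\eqref{eqn:j} with $j=1$. Theorem~\ref{thm:main} now follows from
Proposition~\ref{prop:1}.

\end{document}
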